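\documentclass[onecolumn,a4paper]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\St}{{\mathrm{St}}}
\newcommand{\Ds}{\mathcal{D}_2}
\newcommand{\Dp}{\overline{\mathcal{D}}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Correlation dimension of heavy-particle suspensions to all orders
in the Stokes number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy particles carried by a smooth, incompressible, time-uncorrelated
Gaussian flow gather on a fractal set. Its correlation dimension $\Ds$
has so far been known from simulations and from formal expansions in
the Stokes number $\St$, with no control of the error. We prove that in
every space dimension $d\ge2$ it has a complete asymptotic expansion
$\Ds=d-2(d+1)(d+2)\St+2(d+1)(d+2)(24+d-d^2)\St^2+\cdots$, and that a
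suitable truncation gives $\Ds$ to within $\exp(-c/\St)$, caustics
included. The proof uses a Riesz potential that maps the Fokker--Planck
operator of the pair to its adjoint. For a compressible flow in which
all the perturbative corrections vanish, we show that the exponentially
small remainder is really present and equals
$\exp[-(1+o(1))/(6\St)]$. Finally we prove that in incompressible flows
$\Ds=d$ above an explicit Stokes number, and that the phase-space
dimension approaches $2d$ at the rate $\St^{-1/3}$.
\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Gaussian velocity fields without time correlation, proposed by
Kraichnan~\cite{k68}, are the setting in which turbulent transport is
best understood (see~\cite{fgv01}). They play the same role for
particles much denser than the fluid~\cite{gm16}. Such particles need a
finite time to adjust to the flow. Their motion contracts phase-space
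volumes, and they can cluster on a fractal set although the fluid is
incompressible. Collision rates depend on this clustering through the
correlation dimension $\Ds$.

Bec, Cencini, Hillerbrand and Turitsyn~\cite{bcht08} predicted by formal
homogenization that $\Ds=d-2(d+1)(d+2)\St+\mathrm{O}(\St^2)$ in smooth
flows. Following~\cite{bch07}, they also gave numerical evidence that
$\Ds$ equals $d$ beyond a finite Stokes number. Wilkinson, Mehlig and
Gustavsson later generated the formal series to high order for
$d=2$~\cite{wmg10} and $d=3$~\cite{gmw15}. The computed coefficients grow
factorially, and the resummed series departs from the simulations as
inertia increases. These authors suspected a non-analytic contribution
that the series misses. To our knowledge, no estimate of the difference
between the series and the true dimension is available, even at first
order, and saturation has not been proved. The present paper supplies
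both.

The separation $\bm R$ of two particles with response time $\tau$ obeys
\begin{equation}
  \tau\ddot{\bm R}=-\dot{\bm R}+\delta\bm u(\bm R,t),
\end{equation}
where $\delta\bm u$ is Gaussian and linear in $\bm R$, with
\begin{equation}
  \langle\delta u^i(\bm r,t)\,\delta u^j(\bm r,t')\rangle
  =2D_1\,b^{ij}(\bm r)\,\delta(t-t'),\qquad
  b^{ij}(\bm r)=\beta r^2\delta^{ij}+(\alpha-\beta)r^ir^j .
\end{equation}
The incompressible smooth flow of~\cite{bcht08} has $\alpha=d-1$ and
$\beta=d+1$. We also consider the partially compressible flow
$\alpha=\beta=1$, which is the case $\Gamma=1$ of~\cite{gmw15}. The Stokes
number is $\St=D_1\tau$. Measuring time in units of $\tau$ and writing
$\bm V=\dot{\bm R}$, the process $\bm X=(\bm R,\bm V)$ has the generator
\begin{equation}
  \cL=\bm V\cdot\partial_{\bm R}-\bm V\cdot\partial_{\bm V}
  +\St\,b^{ij}(\bm R)\,\partial_V^i\partial_V^j .
  \label{eq:gen}
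\end{equation}

As in~\cite{bcht08}, we consider a steady state maintained by a
reflecting wall at $|\bm R|=L$. We use only two properties of its
probability density $p(\bm X)$. It solves the Fokker--Planck equation
$\cL^\dagger p=0$ for $|\bm R|<L$, $\bm X\ne0$. It has finite velocity
moments of all orders, because the noise is bounded and reflection
preserves $|\bm V|$. With $P_2(r)=\mathrm{Pr}(|\bm R|<r)$ and
$\overline P_2(r)=\mathrm{Pr}(|\bm X|<r)$, the spatial and phase-space
correlation dimensions are
\begin{equation}
  \Ds=\lim_{r\to0}\frac{\ln P_2(r)}{\ln r},\qquad
  \Dp=\lim_{r\to0}\frac{\ln\overline P_2(r)}{\ln r}.
  \label{eq:defD}
\end{equation}
The existence of these limits is part of each statement below.

Our main result concerns incompressible flows in any dimension $d\ge2$.
There are constants $C,\kappa>0$ and coefficients $c_k$, depending only
on $d$, such that for all $N\ge1$ and $0<\St\le\kappa/N$,
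\begin{equation}
  \Big|\Ds-d-\sum_{k=1}^Nc_k\St^k\Big|\le(C\,\St)^{N+1}(N+1)!\,.
  \label{eq:main}
\end{equation}
The first two coefficients are
\begin{equation}
  c_1=-2(d+1)(d+2),\qquad c_2=2(d+1)(d+2)(24+d-d^2).
  \label{eq:c12}
\end{equation}
For $d=2,3$ the $c_k$ are those of the formal series
of~\cite{wmg10,gmw15}. When $N$ is a small multiple of $1/\St$, the
right-hand side of~(\ref{eq:main}) is at most $\ee^{-c/\St}$ with $c>0$.
Everything that the series misses is therefore exponentially small.

The plan is the following. Section~\ref{reduced} introduces the growth
rate of negative moments of the separation and derives the identity on
which the proof rests. Section~\ref{dimension} relates this growth rate
to the dimensions~(\ref{eq:defD}). Section~\ref{small} proves
(\ref{eq:main}) and~(\ref{eq:c12}). Section~\ref{nonpert} finds the
exact exponential order of the non-analytic term for $\alpha=\beta=1$
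and $d\ge3$, Eq.~(\ref{eq:nonpert}). Section~\ref{large} proves
saturation and the large-$\St$ law, Eqs.~(\ref{eq:sat})
and~(\ref{eq:largelaw}). Section~\ref{concl} lists what remains open.

\section{\label{reduced}Reduced dynamics and moments of the separation}

This Section and the next apply to both choices of $(\alpha,\beta)$.
Gaw\c{e}dzki, Herzog and Wehr~\cite{ghw11} proved that $\cL$ satisfies
H\"ormander's condition on $\mathbb{R}^{2d}\setminus\{0\}$, and that the
process without a wall has smooth, strictly positive transition
densities there. The theory of moment Lyapunov exponents~\cite{aop86}
then gives the following. The limit
\begin{equation}
  \Lambda(s)=\lim_{t\to\infty}\frac1t\ln\langle|\bm X(t)|^{-s}\rangle
\end{equation}
exists for all real $s$ and is convex. There is a smooth function
$\psi_s(\bm X)>0$, homogeneous of degree $-s$, with
$\cL\psi_s=\Lambda(s)\psi_s$. It is unique up to a factor, hence
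invariant under rotations and reflections. If $F>0$ is any smooth
function of degree $-s$, evaluating at the extrema of $F/\psi_s$ gives
\begin{equation}
  \inf\,(\cL F/F)\le\Lambda(s)\le\sup\,(\cL F/F).
  \label{eq:compare}
\end{equation}

Let $J(\bm R,\bm V)=(\bm R,-\bm R-\bm V)$. Direct differentiation shows
that $\cL^\dagger(F\circ J)=[(\cL+d+\bm X\cdot\partial_{\bm X})F]\circ J$.
Thus $\psi_s\circ J$ is a positive eigenfunction of $\cL^\dagger$ with
eigenvalue $\Lambda(s)+d-s$. Integrate its equation against
$\psi_{2d-s}$ over $1<|\bm X|<2$. The two boundary fluxes cancel by
homogeneity, so that
\begin{equation}
  \Lambda(2d-s)=\Lambda(s)+d-s .
  \label{eq:sym}
\end{equation}
This is a form of the fluctuation relation of Fouxon and
Horvai~\cite{fh07}.

We now pass to the reduced variables of Piterbarg~\cite{p02}. An
isotropic function $F$ of degree $-s$ is determined by
$f(z)=F(\bm e_1,z)$. Here $z=(x,y)\in\mathbb{R}\times\mathbb{R}^{d-1}$
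collects the longitudinal and transverse components of
$\bm V/|\bm R|$. Homogeneity and isotropy express
$\partial_{\bm R}F$ through $f$, and give $\cL F(\bm e_1,z)=A_sf(z)$ with
\begin{equation}
  A_s=(|y|^2-x-x^2)\,\partial_x-(1+2x)\,y\cdot\nabla_y-s\,x
  +\St\,(\alpha\,\partial_x^2+\beta\,\Delta_y).
  \label{eq:A}
\end{equation}
The same reduction turns $\cL^\dagger$, acting on functions of degree
$s-2d$, into the adjoint $A_s^\dagger$. Hence
$\mu_s(z)=\psi_{2d-s}(\bm e_1,-\bm e_1-z)$ is a positive solution of
$A_s^\dagger\mu_s=\Lambda(s)\mu_s$. Both $\mu_s$ and its gradient are
$\mathrm{O}(|z|^{s-2d})$ at infinity.

Suppose that $f$ has a locally Lipschitz gradient, that $f$ and
$\nabla f$ are $\mathrm{O}(|z|^{-s})$, and that $\mu_sA_sf$ is integrable.
Integration by parts over $|z|<\rho$ leaves a boundary term
$\mathrm{O}(\rho^{1-d})$. Since $d\ge2$,
\begin{equation}
  \int\mu_s\,A_sf\,\dd z=\Lambda(s)\int\mu_s\,f\,\dd z .
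  \label{eq:pair}
\end{equation}

\subsection*{An intertwining relation}

For $s<d$ and a Schwartz function $m$, define the reflected Riesz
potential
\begin{equation}
  T_sm(z)=\int\nu(z,z')^{-s/2}\,m(z')\,\dd z',\qquad
  \nu(z,z')=(1+x+x')^2+|y-y'|^2 .
\end{equation}
Applied to the kernel in the variable $z$, the terms of~(\ref{eq:A})
that do not contain $\St$ give
\begin{equation}
  -s\,\nu^{-s/2-1}
  \left[(1+x+x')\,xx'+x|y'|^2+x'|y|^2+y\cdot y'\right].
  \label{eq:kernel}
\end{equation}
This expression is symmetric in $z$ and $z'$. So is the result of
applying $\partial_x^2$ or $\Delta_y$. The operator $A_s$ therefore acts
on the kernel in the same way in either variable. For $s<-2$ the kernel
is twice continuously differentiable, and integration by parts yields
\begin{equation}
  A_sT_sm=T_sA_s^\dagger m .
  \label{eq:inter}
\end{equation}
As $T_s$ is a convolution followed by a reflection, all derivatives can
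be placed on $m$. Both sides are then analytic for $\mathrm{Re}\,s<d$,
and~(\ref{eq:inter}) holds for all $s<d$.

The drift in~(\ref{eq:A}) is a conformal vector field, and up to the
reflection $T_s$ is the Knapp--Stein operator of the conformal
group~\cite{ks71}. Representations of this kind have been used for
generalized Lyapunov exponents of $2\times2$ matrices in~\cite{ctt19}.
Here (\ref{eq:inter}) will turn an approximate density, accurate only
near $z=0$, into an approximate eigenfunction of $A_s$ whose relative
error is small everywhere.

\section{\label{dimension}Correlation dimension and moment exponent}

We have $\Lambda(0)=0$ and, by~(\ref{eq:sym}), $\Lambda(2d)=d$. Assume
that $\Lambda$ takes a negative value in $(0,2d)$; this will be checked
in each case. By convexity it then has a single zero $s^*$ in that
interval and is negative on $(0,s^*)$. We show that
\begin{equation}
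  \Dp=s^*,\qquad\Ds=\min\{d,s^*\}.
  \label{eq:root}
\end{equation}
These relations are not new in substance. The first is of the type
proved by Baxendale and Stroock~\cite{bs88} for flows on compact
manifolds, and underlies~\cite{wmg10,gmw15}. The second was proposed
in~\cite{bch07,bcht08} and derived for $d=1$ in~\cite{mgbm20}. We include
a proof for the present model. Constants in this Section may depend on
$\St$, $s$ and $p$.

The density $p$ is smooth away from the origin by H\"ormander's
theorem~\cite{h67}. It is positive by Bony's maximum
principle~\cite{b69}, because the noise moves $\bm V$ in all directions
when $\bm R\ne0$ and the drift then moves $\bm R$. The identity
$\int p\,\cL F=0$ also holds for test functions that are constant near
the origin. Indeed $\cL$ is scale invariant, so removing the ball
$|\bm X|<\rho$ with a smooth cutoff costs
$\mathrm{O}(\overline P_2(2\rho))\to0$.

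\emph{Upper bound in phase space.} Fix $0<s<s^*$. Let $\chi\ge0$ be a
cutoff equal to $1$ near the origin and supported in $|\bm X|<L$. Let
$\varphi_H$ be smooth, concave and non-decreasing, equal to the identity
on $[0,H]$ and constant beyond $2H$. For large $H$,
\[
  \cL[\chi\,\varphi_H(\psi_s)]\le
  \Lambda(s)\,\chi\,\varphi_H'(\psi_s)\,\psi_s+C,
\]
with $C$ independent of $H$. Integrating against $p$ and letting
$H\to\infty$ gives $\int\chi\psi_sp<\infty$. Hence
$\overline P_2(r)\le Cr^s$.

\emph{Lower bound in phase space.} For $\psi=\psi_{s^*}$ one has
$\cL\varphi(\psi)=\varphi''(\psi)\,\mathcal{G}$, where
$\mathcal{G}=\St\,b^{ij}\partial_V^i\psi\,\partial_V^j\psi\le C\psi^2$.
The image of the measure $\mathcal{G}p\,\dd\bm X$ under $\psi$ therefore
has an affine density on a half-line $(H_0,\infty)$. This density is not
zero. Otherwise $\psi$ would be independent of $\bm V$, which
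contradicts its homogeneity at $\bm R=0$. Being non-negative, the
density is bounded below at infinity. It follows that
$\mathrm{Pr}(H<\psi<2H)\ge c/H$ for large $H$, that is
$\overline P_2(r)\ge c\,r^{s^*}$. Thus $\Dp=s^*$.

\emph{Projection.} Clearly $P_2\ge\overline P_2$. Also
$P_2(r)\ge c\,r^d$, since $p$ is continuous and positive at $\bm R=0$,
$\bm V\ne0$. For the converse we use the interior estimate that follows
from H\"ormander's inequalities, in which cutoffs enter through finitely
many derivatives. There are $C$ and $M$ such that
$|q(\bm X)|\le C\rho^{-M}\int_B|q|$ whenever $|\bm X|=1$ and
$\cL^\dagger q=0$ in the ball $B$ of radius $\rho\le1/2$ about $\bm X$.

Rescaling this estimate gives, for $|\bm X|\le L/2$ and $0<s<s^*$,
\[
  p(\bm X)\le C|\bm X|^{-2d}\,\overline P_2(2|\bm X|)\le C|\bm X|^{s-2d}.
\]
For $|\bm X|\ge L/2$ and $|\bm R|\le L/4$ we apply it to balls of radius
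$L/4$. As all velocity moments are finite, $p$ decays there faster than
any power of $|\bm V|$. Consequently
$\int p\,\dd\bm V\le C(1+|\bm R|^{s-d})$ if $s\ne d$, so
$P_2(r)\le Cr^{\min\{d,s\}}$. This completes the proof
of~(\ref{eq:root}).

\section{\label{small}Asymptotics at small Stokes numbers}

Without noise, the reduced dynamics has a stable point $z=0$ and an
unstable point $z=-\bm e_1$. Beyond the latter begin the large loops
associated with caustics~\cite{bcht08}. The method
of~\cite{mw04,wmg10,gmw15} expands the density around $z=0$ in Hermite
functions and ignores the second point. This is delicate in
incompressible flows. A pair that stays near $-\bm e_1$ gains weight
$|\bm R|^{-s}$ at rate $s$ and escapes at rate $d$. The two points thus
contribute equally to $\Lambda$ at $s=d$, only a distance
$\mathrm{O}(\St)$ from the zero that we seek.

We first bound the terms of the Hermite expansion, and then control its
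error by means of~(\ref{eq:inter}). From now on $C$, $c$ and $\kappa$
are positive constants that depend only on $d$ and may change from line
to line.

\subsection{The formal series}

Put $\eps=\sqrt{\St}$ and $z=\eps\xi$. Let $\gamma(\xi)\propto\ee^{-Q/2}$
be the Gaussian probability density with
$Q=\xi_1^2/\alpha+|\xi_\perp|^2/\beta$. Norms and scalar products are
those of $L^2(\gamma)$. From~(\ref{eq:A}),
\begin{equation}
  A_s^\dagger(\gamma\phi)=\gamma\,(-\mathcal{N}+\eps W)\phi,\qquad
  W=\gamma^{-1}\left[2\xi_1\,\xi\cdot\nabla-|\xi|^2\partial_1
  +(2d-s)\xi_1\right]\gamma ,
\end{equation}
where $\mathcal{N}$ multiplies a Hermite polynomial by its degree. The
operator $W$ is odd under $\xi\to-\xi$ and cubic in the creation and
annihilation operators. It changes the Hermite level by at most three,
and its norm on level $k$ is at most $C(k+1)^{3/2}$. Hence, for
polynomials $\phi$ of degree at most $n$ and complex $|s|\le2d$,
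\begin{equation}
  \|(\mathcal{N}+1)^{-1}W\phi\|\le C\sqrt{n+1}\,\|\phi\|,\qquad
  |(1,W\phi)|\le C\|\phi\| .
  \label{eq:W}
\end{equation}

We look for a formal eigenfunction $\sum\eps^n\phi_n$ with eigenvalue
$\hat\Lambda=\sum_{n\ge1}\eps^n\ell_n$, normalized by $\phi_0=1$ and
$(1,\phi_n)=0$ for $n\ge1$. If $\Pi$ is the projection orthogonal to the
constants, the terms are
\begin{equation}
  \ell_n=(1,W\phi_{n-1}),\qquad
  \phi_n=\mathcal{N}^{-1}\Pi\Big[W\phi_{n-1}
  -\sum_{j=1}^{n-1}\ell_j\phi_{n-j}\Big].
  \label{eq:rec}
\end{equation}
The polynomial $\phi_n$ has degree at most $3n$ and parity $(-1)^n$. The
odd $\ell_n$ therefore vanish, and
$\hat\Lambda=\sum_{k\ge1}a_k(s)\St^k$, where $a_k=\ell_{2k}$ is a
polynomial in $s$.

Set $v_n=\|\phi_n\|/\sqrt{n!}$. Equations~(\ref{eq:W})
and~(\ref{eq:rec}), together with $(j-1)!\,(n-j)!\le n!$, give
$v_n\le C\sum_{j=1}^nv_{j-1}v_{n-j}$. Comparison with the Catalan
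recursion shows that $v_n\le(4C)^n$. Thus
\begin{equation}
  \|\phi_n\|,\ |\ell_n|\le C^n\sqrt{n!}\,,\qquad|a_k(s)|\le C^kk!\,.
  \label{eq:gevrey}
\end{equation}

\subsection{The first two coefficients}

Let $M_{ij}$ be the average of $x^i|y|^{2j}$ in the formal density.
Testing the eigenvalue equation against this monomial gives
\begin{equation}
  (i+2j+\hat\Lambda)M_{ij}=iM_{i-1,j+1}-(s+i+4j)M_{i+1,j}
  +\St\left[\alpha\,i(i-1)M_{i-2,j}+2\beta j(2j+d-3)M_{i,j-1}\right].
  \label{eq:moments}
\end{equation}
By parity, a moment of degree $k=i+2j$ is
$\mathrm{O}(\St^{\lceil k/2\rceil})$. For even $k$ its leading term is
Gaussian. The equations for $M_{00}=1$ and $M_{10}$ give
$\hat\Lambda=-sM_{10}$ and
\begin{equation}
  a_1(s)=s\,[(s+1)\alpha-(d-1)\beta].
  \label{eq:a1}
\end{equation}

In the rest of this subsection $\alpha=d-1$ and $\beta=d+1$. Then
$a_1=(d-1)s(s-d)$ has a simple zero at $d$. The equation $\hat\Lambda=0$
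has a unique formal solution $s=d+\sum_{k\ge1}c_k\St^k$, which defines
the $c_k$. It is the equation solved in~\cite{wmg10,gmw15}. On this
solution $M_{10}=0$, and eliminating the moments of degrees two and
three from~(\ref{eq:moments}) leaves
\begin{equation}
  2\alpha\,\St\,(s-d)=(s+2)
  \left[2(s+3)M_{21}-M_{02}-\tfrac13(s+1)(s+3)M_{40}\right].
  \label{eq:closure}
\end{equation}
The leading Gaussian moments are
\begin{align*}
  (M_{40},M_{21},M_{02})&\simeq
  (3\alpha^2,\ \alpha^2\beta,\ \alpha\beta^3)\,\St^2,\\
  (M_{60},M_{41},M_{22},M_{03})&\simeq
  \big(15\alpha^3,\ 3\alpha^3\beta,\ \alpha^2\beta^3,\
  \alpha\beta^4(\beta+2)\big)\,\St^3 .
\end{align*}
Substituting them in~(\ref{eq:moments}) gives in turn, up to higher
powers of $\St$,
\begin{align*}
  (M_{30},M_{11})&\simeq
  \big(-2\alpha^2,\ \tfrac23\alpha\beta(4-\beta)\big)\,\St^2,\\
  M_{20}&\simeq\alpha\St
  +\left[\tfrac23\alpha\beta(4-\beta)+\alpha^2(\beta+1)\right]\St^2,\\
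  M_{01}&\simeq\alpha\beta\St
  -\tfrac13\alpha\beta(\beta+3)(4-\beta)\St^2,\\
  (M_{50},M_{31},M_{12})&\simeq
  \big(-20\alpha^3,\ 4\alpha^2\beta(3-\beta),\
  \tfrac43\alpha\beta^3(4-\beta)\big)\,\St^3,\\
  M_{40}&\simeq3\alpha^2\St^2+2\alpha^2(\beta^2+11\beta-18)\St^3,\\
  M_{21}&\simeq\alpha^2\beta\St^2
  +\tfrac23\alpha\beta(\beta^3+4\beta^2-35\beta+54)\St^3,\\
  M_{02}&\simeq\alpha\beta^3\St^2
  +\tfrac23\alpha\beta^3(\beta+5)(\beta-4)\St^3 .
\end{align*}
The bracket in~(\ref{eq:closure}) is therefore
$-4\alpha\beta\St^2+[8\alpha\beta(12+\beta-\beta^2)-2\alpha^2c_1]\St^3
+\cdots$. Matching powers gives $c_1=-2\beta(\beta+1)$ and
$c_2=2\beta(\beta+1)(22+3\beta-\beta^2)$, which is~(\ref{eq:c12}). For
$d=2$ we recover the values $-24$ and $528$ of~\cite{wmg10}.

\subsection{Error of the series for the moment exponent}

We now show that, for both choices of $(\alpha,\beta)$,
\begin{equation}
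  \Big|\Lambda(s)-\sum_{k=1}^Na_k(s)\St^k\Big|
  \le\frac{(C\St)^{N+1}(N+1)!}{d-s}
  \qquad\mbox{if }0\le s\le d-\St,\quad 1\le N\le\kappa/\St .
  \label{eq:error}
\end{equation}

Take $n=2N+1$, $\Phi=\sum_{k\le n}\eps^k\phi_k$ and
$E=\sum_{k\le N}a_k\St^k$. By~(\ref{eq:rec}),
$(A_s^\dagger-E)(\gamma\Phi)=\gamma\Psi$, with the residual
\[
  \Psi=\eps^{n+1}W\phi_n
  -\sum_{j,k\le n<j+k}\eps^{j+k}\ell_j\phi_k .
\]
It has degree at most $3n+3$. By~(\ref{eq:gevrey}), its terms of order
$\eps^l$ have total norm at most $(C\eps)^l\sqrt{l!}$. For $l\le2n$ and
small $\kappa$ these bounds decrease geometrically. Hence
$\|\Psi\|\le(C\St)^{N+1}(N+1)!$.

To obtain pointwise bounds we use Mehler's formula for the orthonormal
Hermite polynomials,
$\sum_{\bm k}2^{-|\bm k|}H_{\bm k}(\xi)^2=(4/3)^{d/2}\ee^{Q/3}$. With
the Cauchy--Schwarz inequality it shows that
$\gamma|\phi|\le C\,2^{l/2}\|\phi\|\,\ee^{-Q/3}$ for every polynomial
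$\phi$ of degree at most $l$. Applying this to $\Psi$ and to each
$\phi_k$ gives
\begin{equation}
  \gamma|\Psi|\le(C\St)^{N+1}(N+1)!\;\ee^{-Q/3},\qquad
  \gamma|\Phi-1|\le C\eps\,\ee^{-Q/3}.
  \label{eq:pointwise}
\end{equation}
The approximate density $\gamma\Phi$ need not be positive. However,
$\eps\,\ee^{-Q/3}=(\ee^{-Q/2})^{3/5}(\eps^{5/2}\ee^{-Q/12})^{2/5}$, so
Young's inequality gives
\begin{equation}
  \gamma\Phi\ge\tfrac12\gamma-C\eps^{5/2}\ee^{-Q/12}.
  \label{eq:young}
\end{equation}

Next we take Riesz potentials. For $\eta\in\mathbb{R}^d$ and $0\le s<d$,
\begin{equation}
  \int\frac{\gamma(\xi)\,\dd\xi}{|\eta-\xi|^s}\ge\frac{c}{(1+|\eta|)^s},
  \qquad
  \int\frac{\ee^{-Q/12}\,\dd\xi}{|\eta-\xi|^s}
  \le\frac{C}{(d-s)(1+|\eta|)^s}.
  \label{eq:riesz}
\end{equation}
The first bound follows by keeping only $|\xi|\le1$. In the second, the
region $|\xi-\eta|\ge(1+|\eta|)/4$ contributes at most
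$C(1+|\eta|)^{-s}$. On its complement the Gaussian is at most
$C\ee^{-c|\eta|^2}$, and the kernel has integral at most
$C(1+|\eta|)^{d-s}/(d-s)$.

Let $f=T_s(\gamma\Phi)$, where $\gamma\Phi$ is viewed as a function of
$z$. Put $\eta=(-1-x,y)/\eps$ and
$\omega(z)=\eps^{d-s}(1+|\eta|)^{-s}$. From~(\ref{eq:young})
and~(\ref{eq:riesz}),
\[
  f\ge\left[\frac c2-\frac{C\eps^{5/2}}{d-s}\right]\omega
  \ge\frac c4\,\omega ,
\]
because $d-s\ge\eps^2$ and $\eps$ is small. So $f$ is positive
everywhere. By~(\ref{eq:inter}), $(A_s-E)f=T_s(\gamma\Psi)$, and then
(\ref{eq:pointwise}) and~(\ref{eq:riesz}) give
\[
  |(A_s-E)f|\le\frac{(C\St)^{N+1}(N+1)!}{d-s}\,f .
\]
This holds on all of $\mathbb{R}^d$, including the unstable point and
the region of the loops. The functions $f$ and $\nabla f$ are potentials
of Schwartz functions, so~(\ref{eq:pair}) applies. Integrating against
$\mu_s>0$ proves~(\ref{eq:error}).

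Together with~(\ref{eq:sym}), this shows that
$\Lambda(s)\to\max\{0,s-d\}$ on $[0,2d]$ as $\St\to0$. The limit has a
corner at $s=d$, and the formal series is false for any fixed $s$ beyond
it.

\subsection{Error of the series for the dimension}

We return to incompressible flows. For $N\ge3$ let
$G_N(s,\St)=\sum_{k=1}^Na_k(s)\St^{k-1}$. By~(\ref{eq:gevrey}), for
complex $|\St|\le\kappa/N$ and $|s-d|\le1$,
\begin{equation}
  G_N=(d-1)s(s-d)+a_2(s)\St+\mathrm{O}(|\St|^2),
  \label{eq:GN}
\end{equation}
uniformly in $N$. If $\kappa$ is small, Rouch\'e's theorem gives exactly
one zero $s_N(\St)$ in $|s-d|<1/2$. It is analytic in $\St$ and real for
real $\St$. Its Taylor coefficients of order $1\le k<N$ are the $c_k$.
Cauchy's inequalities then give $|c_k|\le C^kk!$ and
\begin{equation}
  \Big|s_N-d-\sum_{k=1}^{N-1}c_k\St^k\Big|\le(N|\St|/\kappa)^N
  \qquad\mbox{for }|\St|\le\kappa/(2N).
  \label{eq:cauchy}
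\end{equation}

Now let $\St>0$, with $N\St$ below a small enough constant.
By~(\ref{eq:GN}), $s_N=d+c_1\St+\mathrm{O}(\St^2)$ uniformly in $N$.
Since $c_1\le-24$, the interval $|s-s_N|\le\St$ lies within
$[d-1/4,d-\St]$. It is thus the sign of $c_1$ that places the zero on
the valid side of the corner. On this interval $\partial_sG_N\ge1$,
by~(\ref{eq:GN}) and Cauchy's inequality in $s$, while~(\ref{eq:error})
gives
\[
  |\Lambda(s)/\St-G_N(s,\St)|\le\theta_N,\qquad
  \theta_N=C^{N+1}(N+1)!\,\St^{N-1}.
\]
Moreover $\theta_N\le24\,C^4\St^2\,[C(N+1)\St]^{N-3}\le\St/2$. It follows
that $\Lambda(s_N-2\theta_N)<0<\Lambda(s_N+2\theta_N)$.

The assumption of Section~\ref{dimension} therefore holds, $s^*<d$, and
$\Ds=\Dp=s^*$ lies within $2\theta_N$ of $s_N$. Replace $N$ by $N+2$ and
use~(\ref{eq:cauchy}) and the bound on $c_{N+1}$. Each of the three
errors is at most $(C\St)^{N+1}(N+1)!$, which proves~(\ref{eq:main}).

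\section{\label{nonpert}An exponentially small correction}

In this Section $\alpha=\beta=1$ and $d\ge3$. For $d=3$, Gustavsson
\textit{et al.}~\cite{gmw15} observed that the first twenty perturbative
corrections vanish. They conjectured that all of them do, and that $\Ds$
depends non-analytically on the inertia parameter. We prove both
assertions and find the exponent.

Here $a_1=s(s-s_0)$ with $s_0=d-2$. By~(\ref{eq:error}),
$\Lambda/\St\to a_1$ uniformly on $[0,d-1]$, so $\Ds=s^*\to s_0$. By
convexity, the slopes of $\Lambda$ near $s_0$ lie between two positive
multiples of $\St$. Thus $\Ds-s_0$ equals $-\Lambda(s_0)/\St$ up to a
positive factor that is bounded above and below.

\emph{The series.} Let $u(z)=\nu(z,0)^{-s_0/2}=|z+\bm e_1|^{2-d}$. This
function is harmonic away from $-\bm e_1$, and the bracket
in~(\ref{eq:kernel}) vanishes for $z'=0$. Hence $A_{s_0}u=0$ for
$z\ne-\bm e_1$. Testing the formal eigenvalue equation against the Taylor
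series of $u$ at the origin gives
$\hat\Lambda(s_0)[1+\mathrm{O}(\eps)]=0$. All the $a_k(s_0)$ vanish, and
the formal dimension equals $d-2$ at every order.

\emph{Lower bound on $\Lambda(s_0)$.} Define $\chi(x)$ by $\chi=0$ for
$x\le-1$ and
\[
  \chi'(x)=(1+x)^{2d-4}\,\ee^{(x^2/2+x^3/3)/\St}\quad(-1\le x\le0),\qquad
  \chi'(x)=\max\{1-x/\eps,0\}\quad(x\ge0).
\]
The product $u\chi$ satisfies the conditions of~(\ref{eq:pair}), and
\[
  A_{s_0}(u\chi)=u\left[(|y|^2-x-x^2+2\St\,\partial_x\ln u)\,\chi'
  +\St\,\chi''\right].
\]
For $-1<x<0$ this is non-negative, since
$\partial_x\ln u\ge-(d-2)/(1+x)$. For $x>0$ it is at least $-C\eps u$,
while $\chi(x)\ge\chi(0)\ge c\,\eps^{2d-3}\ee^{1/(6\St)}$.
Equation~(\ref{eq:pair}) then gives
\begin{equation}
  \Lambda(s_0)\ge-C\,\St^{2-d}\,\ee^{-1/(6\St)}.
  \label{eq:nplower}
\end{equation}

\emph{Upper bound on $\Lambda(s_0)$.} The vector $\bm U=\bm R+\bm V$ is a
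standard $d$-dimensional Brownian motion run with the clock
$2\St\int|\bm R|^2\dd t$, and $\dd\bm V=-\bm V\dd t+\dd\bm U$. Therefore
$Y=|\bm U|^{2-d}$ is a positive supermartingale. We estimate how much of
its mean is lost in a fixed time. Fix $\rho\le1/100$ and let
$\St\ll\rho^2$.

Suppose first that the pair starts in the cone $|\bm U|\le\rho|\bm V|$.
By scaling we may take $|\bm V(0)|=1$. As long as $t\le1$ and $|\bm U|$
has stayed below $2\rho$, we have
$|\bm V(t)-\ee^{-t}\bm V(0)|\le6\rho$ and hence $|\bm R|\ge1/4$. So by
time $1$, either $\bm U$ has left the ball of radius $2\rho$ or the clock
has reached $\St/8$. At the first of these two times, the mean of $Y$
equals $Y(0)$ minus a constant times $\int_0^{\St/8}q_t\,\dd t$. Here
$q_t$ is the Dirichlet heat kernel of the ball between $\bm U(0)$ and
$0$. For such short times it is at least half the free heat kernel.
Rescaling $t$ by $|\bm U(0)|^2$ gives
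\begin{equation}
  1-\frac{\langle Y(1)\rangle}{Y(0)}
  \ge c\int_0^{\St/(8\rho^2)}t^{-d/2}\,\ee^{-1/(2t)}\,\dd t
  \ge\ee^{-5\rho^2/\St}.
  \label{eq:loss}
\end{equation}

Suppose now that the pair starts outside the cone. The noiseless flow
keeps $\bm U$ fixed and damps $\bm V$. It brings $z$ close to $0$ in a
time that is uniform in the starting point. A control of small action
then moves $z$ onto the path $y=0$, $\dot x=x+x^2$, which runs from
$x=0^-$ towards $x=-1$ and enters the cone. The action of that path is at
most $\frac14\int(\dot x+x+x^2)^2\dd t=1/6$.

We apply the Freidlin--Wentzell lower bound~\cite{fw}, uniformly over
the compact set of initial directions. There are $T$ and $K$,
independent of $\St$, such that with probability at least
$\ee^{-(1/6+\rho)/\St}$ the pair enters the cone before time $T-1$ with
$|\bm U|\le K|\bm U(0)|$. Combining this with~(\ref{eq:loss}) and the
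strong Markov property gives, for every starting point with $\bm U\ne0$,
\[
  \langle Y(T)\rangle\le
  \left[1-K^{2-d}\,\ee^{-(1/6+\rho+5\rho^2)/\St}\right]Y(0),
\]
where we take $K\ge1$. We iterate this inequality and use
$|\bm X|^{2-d}\le CY$. Since $\rho$ is arbitrary,
$\Lambda(s_0)\le-\ee^{-(1/6+o(1))/\St}$.

Together with~(\ref{eq:nplower}), this proves that
\begin{equation}
  \Ds=d-2+\exp\left[-\frac{1+o(1)}{6\,\St}\right]
  \qquad\mbox{as }\St\to0 .
  \label{eq:nonpert}
\end{equation}
In this flow the whole effect of inertia on $\Ds$ is invisible to
perturbation theory. Its exponent is the one that governs the formation
of caustics~\cite{mw04,bcht08}.

\section{\label{large}Asymptotics at large Stokes numbers}

We return to incompressible flows. At large $\St$ the natural rate of
the dynamics, in our units, is of order $\St^{1/3}$~\cite{h05,bch07}. We
build this rate into a trial function for~(\ref{eq:compare}). Put
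$B=\alpha+(d-1)\beta=(d-1)(d+2)$, and define $a>0$ and $s_1$ by
\begin{equation}
  4a(a+1)(2a+1)=3B\,\St,\qquad s_1=\frac{7B}{4(d+1)}-2 .
  \label{eq:defa}
\end{equation}
Then $s_1=1/3$ for $d=2$, $s_1=19/8$ for $d=3$, and $d<s_1<2d$ for
$d\ge4$.

Take $F=[\,|\bm V+(1+a)\bm R|^2+a(1+a)|\bm R|^2\,]^{-s/2}$. Its reduced
form is $f=S^{-s/2}$, where $S=(x+1+a)^2+|y|^2+a(1+a)$. With
$w=a(1+a)/S\in(0,1]$, Eq.~(\ref{eq:A}) gives
\[
  -\frac{A_sf}{sf}=a-(2a+1)w+\frac43(2a+1)\,w
  \left[1-\frac{s+2}{B}\,\frac{\alpha(x+1+a)^2+\beta|y|^2}{S}\right].
\]
The last fraction lies between $0$ and $\beta(1-w)$. For $0<s\le s_1$
the square bracket therefore lies between $(7w-3)/4$ and $1$. The
right-hand side is then at least $a+(2a+1)(7w^2/3-2w)\ge(a-3)/7$ and at
most $(5a+1)/3$. These bounds extend to $\bm R=0$ by continuity,
and~(\ref{eq:compare}) gives
\begin{equation}
  -\frac{5a+1}{3}\,s\le\Lambda(s)\le-\frac{a-3}{7}\,s
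  \qquad\mbox{for }0<s\le s_1 .
  \label{eq:twosided}
\end{equation}
In particular the assumption of Section~\ref{dimension} holds when
$a>3$.

\subsection{Saturation in position space}

By~(\ref{eq:root}), $\Ds=d$ as soon as $\Lambda(d)<0$. For $d\ge4$ this
follows directly from~(\ref{eq:twosided}) when $a>3$. For $d=2,3$ we use
convexity and the symmetry~(\ref{eq:sym}):
\[
  \Lambda(d)\le\tfrac12\left[\Lambda(s_1)+\Lambda(2d-s_1)\right]
  =\Lambda(s_1)+\tfrac12(d-s_1).
\]
By~(\ref{eq:twosided}) this is negative when $a>7d/(2s_1)-1/2$.
Translating these conditions with~(\ref{eq:defa}), we obtain
\begin{equation}
  \Ds=d\qquad\mbox{if}\qquad
  \begin{cases}
    \St\ge6200,&d=2,\\
    \St\ge24,&d=3,\\
    \St>112/[(d-1)(d+2)],&d\ge4 .
  \end{cases}
  \label{eq:sat}
\end{equation}
Of the two scenarios considered in~\cite{bcht08}, convergence of $\Ds$ to
$d$ and exact equality above a finite Stokes number, the second
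therefore holds in every dimension $d\ge2$.

\subsection{Scaling in phase space}

By~(\ref{eq:sym}) and~(\ref{eq:twosided}), for $0<s\le s_1$,
\[
  d-\frac{5a+4}{3}\,s\le\Lambda(2d-s)\le d-\frac{a+4}{7}\,s .
\]
If $a>3$ and $7d/(a+4)\le s_1$, both bounds vanish in this range. The
zero of $\Lambda$ lies between their zeros:
\begin{equation}
  \frac{3d}{5a+4}\le2d-\Dp\le\frac{7d}{a+4},\qquad
  a\sim\left(\tfrac38B\,\St\right)^{1/3}\quad\mbox{as }\St\to\infty .
  \label{eq:largelaw}
\end{equation}
The phase-space dimension deficit is thus of exact order $\St^{-1/3}$.

\section{\label{concl}Remarks and conclusions}

For smooth incompressible flows, the linear law of~\cite{bcht08} is the
first term of an expansion that determines the true correlation
dimension with exponential accuracy. This holds in every dimension
$d\ge2$, and in particular
\[
  \Ds=2-24\St+528\St^2+\mathrm{O}(\St^3)\quad(d=2),\qquad
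  \Ds=3-40\St+720\St^2+\mathrm{O}(\St^3)\quad(d=3).
\]
The formula~(\ref{eq:c12}) also shows that the second-order term weakens
clustering for $d\le5$ and reinforces it for $d\ge6$. At the other end,
the spatial dimension equals $d$ beyond a finite Stokes number, while
the phase-space dimension stays below $2d$.

Several questions are left open. The constant $c$ in the error
$\ee^{-c/\St}$ is not optimized. We have found the exact exponential
order of the non-analytic term only in the flow of
Section~\ref{nonpert}, where the series is trivial. In incompressible
flows that would first require a summation of the series accurate beyond
this order. The thresholds in~(\ref{eq:sat}) are sufficient conditions
and are far from sharp: the simulations of~\cite{bcht08} indicate
saturation near $\St=0.6$ for $d=2$. We have not shown that $\Dp$ crosses
the value $d$ only once.

Finally, the relation~(\ref{eq:inter}) depends on the linearity of
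$\delta\bm u$ in the separation and on the absence of time correlation.
It says nothing about the local dimension in rough flows, for which the
first-order formula of~\cite{bcht08} remains formal. Nor does it apply to
time-correlated flows, where the deficit is expected to be quadratic in
the Stokes number.

\end{document}
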